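\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dR}{\mathbb{R}^d}
\newcommand{\dZ}{\mathbb{Z}^d}
\newcommand{\D}{\mathscr{D}}
\newcommand{\dm}{\mathsf{M}}
\newcommand{\db}{\mathsf{B}}
\newcommand{\dn}{\mathsf{N}}
\newcommand{\id}{\mathsf{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{\tilde\varphi}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}[1]{L_{#1}^{\mathrm{loc}}}
\newcommand{\Lc}{L_{\infty,c}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\FWS}{FWS}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}
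\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Dual Wavelet Frames with Arbitrary Generators and Dilations]{Nonhomogeneous Dual Wavelet Frames with Arbitrary Distributional Generators and Arbitrary Dilation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Han characterized pairs of frequency-based nonhomogeneous dual wavelet frames in the distribution space for locally square integrable generators and expansive dilations. We give a characterization with neither assumption: the generators are arbitrary distributions and the dilation is an arbitrary invertible real matrix. We then find exactly the matrices, and exactly the Lebesgue exponents, for which Han's original conditions are necessary and for which they are sufficient. The sharpness in the exponents comes from a construction of independent interest. When $1/p+1/q>1$, the Fourier products of a function in $L_p$ with the lattice shifts of a function in $L_q$ can be prescribed arbitrarily, while all the pointwise products vanish. We also show that dual pairs with locally square integrable generators exist if and only if the dilation is not similar to an orthogonal matrix, and that for Bessel systems in $L_2(\dR)$ Han's conditions are valid for every invertible dilation.
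\end{abstract}

\maketitle

\section{Introduction and Motivations}

We begin with notation. The spaces of test functions and of distributions on $\dR$ are denoted by $\D$ and $\D'$. We write $\int uf$ for the value of $u\in\D'$ at $f\in\D$, and we put $\la u,f\ra:=\int u\ol f$ and $\la f,u\ra:=\ol{\la u,f\ra}$. The Fourier transform is $\hat u(x):=\int u(\xi)e^{-ix\cdot\xi}d\xi$, and $e_t(\xi):=e^{it\cdot\xi}$. For an invertible real matrix $U$, let
\[
u_{U;0,k}(\xi):=|\det U|^{1/2}e^{-ik\cdot U\xi}u(U\xi),\qquad k\in\dZ.
\]
The dilation $\dm$ is an invertible real $d\times d$ matrix, and $\db:=\dm^T$, $\dn:=\db^{-1}$. It is \emph{expansive} if its eigenvalues lie outside the closed unit disk. The generators are finite lists of distributions
\begin{equation}\label{gen}
\Phi=\{\vp^\ell\}_{\ell=1}^r,\qquad \tilde\Phi=\{\tvp^\ell\}_{\ell=1}^r,\qquad
\Psi=\{\psi^\ell\}_{\ell=1}^s,\qquad \tilde\Psi=\{\tilde\psi^\ell\}_{\ell=1}^s.
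\end{equation}
They play the role of the Fourier transforms of scaling functions and wavelets.

The frequency-based nonhomogeneous wavelet system $\FWS_J(\Phi;\Psi)$ consists of all $\vp^\ell_{\dn^J;0,k}$ and all $\psi^\ell_{\dn^j;0,k}$ with $j\ge J$ and $k\in\dZ$. For $f,g\in\D$, set
\[
P_j(f,g):=\frac1{(2\pi)^d}\sum_{\ell=1}^r\sum_{k\in\dZ}\la f,\vp^\ell_{\dn^j;0,k}\ra\la\tvp^\ell_{\dn^j;0,k},g\ra,
\]
and define $Q_j(f,g)$ in the same way from $\Psi$ and $\tilde\Psi$. Following Han \cite{Han10,Han12}, the systems $\FWS_J(\Phi;\Psi)$ and $\FWS_J(\tilde\Phi;\tilde\Psi)$ form \emph{a pair of frequency-based nonhomogeneous dual wavelet frames in $\D'$} if, for all $f,g\in\D$, each series over $k$ in $P_J(f,g)$ and in $Q_j(f,g)$, $j\ge J$, converges absolutely, and
\begin{equation}\label{dwf}
\lim_{J'\to+\infty}\Big(P_J(f,g)+\sum_{j=J}^{J'-1}Q_j(f,g)\Big)=\la f,g\ra.
\end{equation}
We call this a \emph{dual pair} for short. The definition expresses perfect reconstruction only, and involves no stability.

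For generators in $\loc2$, put
\begin{equation}\label{I}
I^k_\Phi:=\sum_{\ell=1}^r\ol{\vp^\ell}\,\tvp^\ell(\cdot+2\pi k),\qquad
I^k_\Psi:=\sum_{\ell=1}^s\ol{\psi^\ell}\,\tilde\psi^\ell(\cdot+2\pi k),\qquad k\in\dZ,
\end{equation}
and $I^k_\Phi=I^k_\Psi:=0$ for $k\in\dR\setminus\dZ$. The main result of \cite[Theorems~1 and~6]{Han10} states that, for $d=1$, $|\dm|>1$ and generators in $\loc2$, one has a dual pair exactly when
\begin{equation}\label{twoscale}
I^k_\Phi+I^k_\Psi=I^{\dn k}_\Phi(\dn\cdot)\qquad\text{for all }k\in\dZ\cup\db\dZ
\end{equation}
and
\begin{equation}\label{toone}
\lim_{j\to+\infty}I^0_\Phi(\dn^j\cdot)=1\qquad\text{in }\D'.
\end{equation}
In \cite[Section~3]{Han12} this was extended to real expansive matrices and, in a nonstationary form, to sequences of matrices whose dual lattices obey a discreteness condition. The generators there remain in $\loc2$; see also the book \cite{Hanbook}. It is remarked after \cite[Lemma~3]{Han10} that the theory persists for generators in $\loc1$ whenever a certain Parseval identity is available, for instance if one generator of each pair is locally H\"older continuous of order greater than $1/2$.

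The definition of a dual pair, however, makes sense for all distributions and all invertible matrices. Our purpose is to characterize dual pairs in that generality, and to determine how far \eqref{twoscale} and \eqref{toone} remain the right conditions.

We first need a meaning for the products in \eqref{I}. For $\vp,\tvp\in\D'$ and $f,g\in\D$, define
\[
H_{f,g}(x)=H_{f,g}[\vp,\tvp](x):=\ol{\wh{\bar f\vp}(x)}\;\wh{\bar g\tvp}(x),\qquad x\in\dR.
\]
We call the pair $(\vp,\tvp)$ \emph{compatible} if $H_{f,g}\in L_1(\dR)$ for all $f,g\in\D$. By Lemma~\ref{lem:product} below, there is then a unique distribution $\ol\vp\bullet\tvp$ such that
\begin{equation}\label{product}
\int(\ol\vp\bullet\tvp)\,f\bar g=\frac1{(2\pi)^d}\int_{\dR}H_{f,g}(x)\,dx,\qquad f,g\in\D.
\end{equation}
This is the \emph{Fourier product} of Ambrose \cite{Ambrose}; see \cite[Section~6]{Ober}. In their terminology, compatibility says that the Fourier product of $\ol\vp$ with every translate of $\tvp$ exists. Two functions in $\loc2$ are compatible by Plancherel's theorem, and a smooth function is compatible with every distribution. In both cases \eqref{product} gives the usual product. \emph{Unless stated otherwise, the products in \eqref{I} are Fourier products from now on.}

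\begin{theorem}\label{thm:main}
Let $\dm$ be any invertible real $d\times d$ matrix, and let the generators in \eqref{gen} be any distributions. Then $\FWS_J(\Phi;\Psi)$ and $\FWS_J(\tilde\Phi;\tilde\Psi)$ form a dual pair for one integer $J$, or equivalently for all $J$, if and only if
\begin{enumerate}
\item[(i)] all the pairs $(\vp^\ell,\tvp^\ell)$ and $(\psi^\ell,\tilde\psi^\ell)$ are compatible;
\item[(ii)] the identities \eqref{twoscale} hold in $\D'$;
\item[(iii)] for every $h\in\D$,
\begin{equation}\label{limit}
\lim_{j\to+\infty}\sum_{k\in\dZ}h(\db^jk)\,I^k_\Phi(\dn^j\cdot)=h(0)\qquad\text{in }\D'.
\end{equation}
\end{enumerate}
\end{theorem}

The sum in \eqref{limit} is finite for each $j$. By \emph{Han's criterion} we mean (i) and (ii) together with the simpler limit \eqref{toone}. For generators in $\loc2$ this is precisely the criterion of \cite{Han10}. Its range of validity is governed by
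\[
\Lambda:=\{k\in\dZ:\db k\in\dZ\},\qquad \varrho_j:=\inf\{|\db^jk|:k\in\Lambda\setminus\{0\}\},
\]
where $\varrho_j=\infty$ if $\Lambda=\{0\}$.

\begin{theorem}\label{thm:matrix}
Let $\dm$ be an invertible real $d\times d$ matrix.
\begin{enumerate}
\item[(a)] Han's criterion is sufficient for a dual pair, for all generators, if and only if $\lim_{j\to+\infty}\varrho_j=\infty$.
\item[(b)] Han's criterion is necessary for a dual pair, for all generators, if and only if $\liminf_{j\to+\infty}\varrho_j>0$.
\item[(c)] A dual pair with generators in $\loc2$ exists if and only if $\dm$ is not similar to an orthogonal matrix.
\end{enumerate}
If $\dm$ is not similar to an orthogonal matrix, then the pair in {\rm(c)} and the counterexamples in {\rm(a)} and {\rm(b)} can be chosen with $r=s=1$ and with generators in $\loc2$.
\end{theorem}

The condition $\varrho_j\to\infty$ holds for every expansive matrix. It also holds for almost every matrix, since generically $\Lambda=\{0\}$. For $d=1$ it says that $|\dm|>1$ or $\dm$ is irrational. For an integer matrix it says that no eigenvalue is an algebraic unit (see the end of Section~4). The ``if'' parts of (a) and (b) use Han's support argument; the main work lies in the converses and in (c).

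One may ask whether the pointwise products would serve equally well when the generators are functions. The next result shows that, beyond the range of H\"older's inequality, they can be entirely unrelated to the Fourier products.

\begin{theorem}\label{thm:flex}
Let $1\le p,q<\infty$ and $1/p+1/q>1$. For every family $\{u^k\}_{k\in\dZ}$ of distributions there is a compatible pair $\vp\in L_p(\dR)$, $\tvp\in L_q(\dR)$ such that, for all $k\in\dZ$,
\[
\ol\vp\bullet\tvp(\cdot+2\pi k)=u^k\qquad\text{and}\qquad
\ol{\vp(\xi)}\,\tvp(\xi+2\pi k)=0\quad\text{for a.e. }\xi\in\dR.
\]
\end{theorem}

Take $u^0=1$ and $u^k=0$ for $k\ne0$. With $\psi=\tilde\psi=0$, Theorem~\ref{thm:main} then yields a dual pair for every $\dm$, including $\dm=\id$. Thus, for each $p<2$, there are $\vp,\tvp\in L_p(\dR)$ with $\vp\tvp=0$ almost everywhere that reconstruct all test functions from a single scale, by absolutely convergent series. This is impossible for $p=2$.

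By the \emph{pointwise criterion} we mean the following: with pointwise products in \eqref{I}, the identities \eqref{twoscale} hold almost everywhere, $I^0_\Phi\in\loc1$, and \eqref{toone} holds.

\begin{cor}\label{cor:exp}
Let $\dm$ be expansive and $1\le p,q\le\infty$. In the class of generators with $\Phi,\Psi\subseteq\loc p$ and $\tilde\Phi,\tilde\Psi\subseteq\loc q$, the pointwise criterion is
\begin{enumerate}
\item[(a)] necessary for a dual pair if and only if $1/p+1/q\le1$;
\item[(b)] sufficient for generators satisfying {\rm(i)} if and only if $1/p+1/q\le1$;
\item[(c)] sufficient for all generators if and only if $\min(p,q)\ge2$.
\end{enumerate}
\end{cor}

In particular, if $\loc2$ is replaced by $\loc p$ for any $p<2$, then both implications of \cite[Theorem~1]{Han10} become false.

We comment on related work. Homogeneous wavelet frames in $L_2(\dR)$ have been characterized for expansive dilations \cite{CCMW,Han97,RS}, and for wider classes under local integrability or lattice counting conditions \cite{BL,HLW}. For general matrices, van Velthoven and Voigtlaender \cite{vVV} recently showed that the Calder\'on formula, which is the homogeneous counterpart of \eqref{toone}, can fail for an orthonormal wavelet basis. We show in Section~5 that this cannot happen for finitely generated nonhomogeneous dual frames in $L_2(\dR)$. The threshold in Theorem~\ref{thm:flex} is reminiscent of the fact that integer translates of one function can be complete in $L_p(\R)$, and even form an unconditional Schauder frame, when $p>2$ \cite{AO,FOSZ}. The coefficient functionals in those frames are not required to be translates of one function.

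The proof of Theorem~\ref{thm:flex} borrows two devices from partial differential equations. One is convex integration with concentrated oscillations \cite{BV,DLS}. Such schemes have been run below $L_2$, with the nonlinearity defined on the Fourier side, in \cite{ABGN,LR}. The other is the alternating splitting of a staircase laminate \cite{CFM}.

The paper is organized as follows. Section~2 develops the Fourier product and proves Theorem~\ref{thm:main}. Section~3 proves Theorem~\ref{thm:flex} and Corollary~\ref{cor:exp}. Section~4 is devoted to Theorem~\ref{thm:matrix}, and Section~5 to Bessel systems in $L_2(\dR)$.

\section{Nonhomogeneous Wavelet Systems Generated by Distributions}

The proof of Theorem~\ref{thm:main} rests on three auxiliary results. The first collects two standard facts. We write $(f\otimes h)(\xi,y):=f(\xi)h(y)$ and $F_{f,g}(\xi,y):=f(\xi)\ol{g(\xi+2\pi y)}$.

\begin{lemma}\label{lem:ub}
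{\rm(a)} Let $\D_K$ be the space of test functions supported in a compact set $K$. Let $T_n$ be continuous bilinear or sesquilinear maps from $\D_K\times\D_K$ to a normed space, with $\sup_n\|T_n(f,g)\|<\infty$ for all $f,g$. Then there are $C$ and $m$ such that $\|T_n(f,g)\|\le C\|f\|_{C^m}\|g\|_{C^m}$ for all $n,f,g$.

{\rm(b)} For a sequence of distributions $T_j$ on $\R^{2d}$, the following are equivalent: $T_j\to0$ in the sense of distributions; $T_j(f\otimes h)\to0$ for all $f,h\in\D$; $T_j(F_{f,g})\to0$ for all $f,g\in\D$.
\end{lemma}

\begin{proof}
(a) By Baire's theorem, the $T_n$ are uniformly bounded near some point $(f_0,g_0)$. Since $T_n(f,g)$ is an alternating sum of the values of $T_n$ at $(f_0+f,g_0+g)$, $(f_0+f,g_0)$, $(f_0,g_0+g)$ and $(f_0,g_0)$, they are uniformly bounded near $(0,0)$. Homogeneity gives the estimate.

(b) The functions $F_{f,g}$ become tensor products after a linear change of variables. So it suffices to show that the second statement implies the first. Given a test function $F$ on $\R^{2d}$, choose $\chi\in\D$ with $(\chi\otimes\chi)F=F$. A Fourier expansion on a large cube gives $F=\sum_{a,b}c_{a,b}(\chi e_a)\otimes(\chi e_b)$, where $a,b$ run over a lattice and $c_{a,b}$ decays rapidly. By (a), the numbers $T_j((\chi e_a)\otimes(\chi e_b))$ grow at most polynomially in $(a,b)$, uniformly in $j$. Dominated convergence gives $T_j(F)\to0$.
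\end{proof}

We shall use the identity
\begin{equation}\label{modul}
H_{e_tf,e_tg}(x)=H_{f,g}(x+t),\qquad x,t\in\dR.
\end{equation}
The existence of the Fourier product is known \cite{Ambrose,Ober}, but we include the short proof.

\begin{lemma}\label{lem:product}
Let $(\vp,\tvp)$ be compatible.
\begin{enumerate}
\item[(a)] There is a unique distribution $\ol\vp\bullet\tvp$ satisfying \eqref{product}.
\item[(b)] For each $y\in\dR$ the pair $(\vp,\tvp(\cdot+y))$ is compatible, and
\begin{equation}\label{shift}
\int\big(\ol\vp\bullet\tvp(\cdot+y)\big)\,f\,\ol{g(\cdot+y)}=\frac1{(2\pi)^d}\int_{\dR}H_{f,g}(x)e^{ix\cdot y}dx.
\end{equation}
\item[(c)] If $\vp\in\loc p$, $\tvp\in\loc q$ and $1/p+1/q\le1$, then $\ol\vp\bullet\tvp$ is the pointwise product.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\beta(f,g)$ be the right-hand side of \eqref{product}. Lemma~\ref{lem:ub}(a), applied to the truncations $\one_{\{|x|\le n\}}H_{f,g}\in L_1(\dR)$, shows that $\beta$ is continuous on each $\D_K\times\D_K$. By \eqref{modul}, $\beta(e_tf,g)=\beta(f,\ol{e_t}g)$. Every $h\in\D$ is a limit, with all derivatives on a neighborhood of $K$, of linear combinations of the $e_t$. Hence
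\[
\beta(hf,g)=\beta(f,\bar hg),\qquad f,g,h\in\D.
\]
If $\chi,\chi'\in\D$ are real and equal to $1$ on $\supp f$, then $\beta(f,\chi)=\beta(f,\chi\chi')=\beta(f,\chi')$. So $f\mapsto\beta(f,\chi)$ is a well-defined distribution. Its value at $f\bar g$ is $\beta(f,g\chi)=\beta(f,g)$, where $\chi=1$ on $\supp g$. Uniqueness is clear.

(b) Translating both $\tvp$ and $g$ in this way multiplies $H_{f,g}(x)$ by $e^{ix\cdot y}$.

(c) We have $\bar f\vp\in L_p$ and $\bar g\tvp\in L_{p'}$, where $1/p+1/p'=1$. Therefore $y\mapsto\int(f\ol\vp)(\xi)(\bar g\tvp)(\xi+y)d\xi$ is continuous and compactly supported. Its Fourier transform is $H_{f,g}\in L_1(\dR)$. Apply Fourier inversion at $y=0$.
\end{proof}

The next lemma extends \cite[Lemma~3]{Han10}. It shows that the absolute convergence in the definition of a dual pair is exactly what is needed to form the products.

\begin{lemma}\label{lem:poisson}
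Let $\vp,\tvp\in\D'$ and let $U$ be an invertible real matrix. The series on the left of \eqref{poisson} converges absolutely for all $f,g\in\D$ if and only if $(\vp,\tvp)$ is compatible. In that case, with $u^k:=\ol\vp\bullet\tvp(\cdot+2\pi k)$,
\begin{equation}\label{poisson}
\frac1{(2\pi)^d}\sum_{k\in\dZ}\la f,\vp_{U;0,k}\ra\la\tvp_{U;0,k},g\ra
=\sum_{k\in\dZ}\int u^k(U\xi)f(\xi)\ol{g(\xi+2\pi U^{-1}k)}\,d\xi,
\end{equation}
and the sum on the right is finite.
\end{lemma}

\begin{proof}
For invertible $U$ and $V$ we have
\begin{equation}\label{scaling}
\la f_{V;0,0},\vp_{UV;0,k}\ra=\la f,\vp_{U;0,k}\ra.
\end{equation}
So we may assume $U=\id$. The series on the left of \eqref{poisson} is then $\sum_kH_{f,g}(k)$.

Suppose that it converges absolutely for all $f,g$. Apply Lemma~\ref{lem:ub}(a) to finite sections of the sequence $\{H_{f,g}(k)\}_k\in\ell_1(\dZ)$. Together with \eqref{modul}, this gives
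\[
\sum_{k\in\dZ}|H_{f,g}(k+t)|\le C\|e_tf\|_{C^m}\|e_tg\|_{C^m}\le C_{f,g},\qquad t\in[0,1]^d.
\]
Integration in $t$ shows that $H_{f,g}\in L_1(\dR)$.

Conversely, let the pair be compatible, and denote by $G(y)$ the common value of the two sides of \eqref{shift}. The right-hand side shows that $G$ is continuous, and the left-hand side shows that $G$ has compact support. Hence $\hat G=H_{f,g}$. If $\chi\in\D$ equals $1$ on $\supp G$, then $H_{f,g}=(2\pi)^{-d}H_{f,g}*\hat\chi$, and so
\[
\sum_{k\in\dZ}|H_{f,g}(k)|\le\|H_{f,g}\|_1\sup_x\sum_{k\in\dZ}|\hat\chi(k-x)|<\infty.
\]
The continuous periodic function $\sum_kG(\cdot+2\pi k)$ thus has the absolutely summable Fourier coefficients $(2\pi)^{-d}H_{f,g}(k)$. Evaluating its Fourier series at $0$ gives \eqref{poisson}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:poisson}, the absolute convergence required of a dual pair is equivalent to (i). Assume (i).

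We first argue as in \cite{Han10}. By \eqref{scaling}, if \eqref{dwf} holds for one $J$, then it holds for all $J$. Subtracting the identities for two consecutive values of $J$ gives $P_j+Q_j=P_{j+1}$. By \eqref{scaling} again, this relation for all $j$ is equivalent to the case $j=0$. When it holds, the expression under the limit in \eqref{dwf} is $P_{J'}(f,g)$. Thus we have a dual pair if and only if
\begin{equation}\label{reduced}
P_0+Q_0=P_1\qquad\text{and}\qquad\lim_{j\to+\infty}P_j(f,g)=\la f,g\ra,\quad f,g\in\D.
\end{equation}

Define distributions on $\R^{2d}$ by
\[
\cK_j(F):=\sum_{k\in\dZ}\int I^k_\Phi(\dn^j\xi)F(\xi,\db^jk)\,d\xi,\qquad \cK(F):=\int F(\xi,0)\,d\xi,
\]
and let $\mathcal L$ be defined like $\cK_0$, with $\Psi$ in place of $\Phi$. By \eqref{poisson},
\[
P_j(f,g)=\cK_j(F_{f,g}),\qquad Q_0(f,g)=\mathcal L(F_{f,g}),\qquad\la f,g\ra=\cK(F_{f,g}).
\]
By Lemma~\ref{lem:ub}(b), the second condition in \eqref{reduced} is equivalent to $\cK_j\to\cK$, and hence to $\cK_j(f\otimes h)\to\cK(f\otimes h)$ for all $f,h\in\D$. This is (iii). The same lemma, applied to a constant sequence, shows that the first condition in \eqref{reduced} is equivalent to
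\[
\sum_{k\in\dZ\cup\db\dZ}h(k)\big(I^k_\Phi+I^k_\Psi-I^{\dn k}_\Phi(\dn\cdot)\big)=0\qquad\text{for all }h\in\D.
\]
Every point of $\dZ\cup\db\dZ$ is isolated, so this is (ii).
\end{proof}

Generators that are not functions arise from simple operations. Let $d=1$ and $\dm=2$, and start from the Fourier transforms of the Haar functions. For $m\ge2$, multiply $\psi$ by $(1-e^{-i\xi})^m$, and multiply $\tilde\psi$ by the periodic distribution $w:=\sum_{n\ge0}\binom{n+m-1}{n}e^{in\xi}$. Since $(1-e^{i\xi})^mw=1$, the products $I^k_\Psi$ do not change, and we still have a dual pair. The first wavelet has gained $m$ vanishing moments, and $w\tilde\psi$ is not locally integrable.

\section{Pairs of Generators with Prescribed Products}

In this section we prove Theorem~\ref{thm:flex} and Corollary~\ref{cor:exp}. Let $\Lc$ be the space of bounded measurable functions on $\dR$ with compact support. For a sequence in $\Lc$, the notation $a_\gl\wto a$ means that the $a_\gl$ are uniformly bounded, vanish outside one compact set, and converge to $a$ weakly in $L_2$.

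For a $2\pi$-periodic function $\alpha$ on $\R$ and $\gl\in\N$, put $\alpha_\gl(\xi):=\alpha(\gl\xi_1)$. This function is $2\pi\dZ$-periodic. Let $\T=\R/2\pi\Z$ carry the normalized measure. For bounded $\alpha$, $a\in\Lc$ and $1\le p<\infty$, we have the elementary facts
\begin{equation}\label{osc}
\alpha_\gl a\wto\Big(\int_\T\alpha\Big)a\quad(\gl\to\infty),\qquad
\|\alpha_\gl a\|_p\le C_a\|\alpha\|_{L_p(\T)}\quad(\gl\in\N).
\end{equation}
They apply in particular to the indicator functions of the sets
\[
T(\sigma,\gl):=\{\xi\in\dR:\gl\xi_1\in[0,2\pi\sigma)+2\pi\Z\},\qquad0<\sigma<1,
\]
for which the mean value is $\sigma$.

For $a,b\in\Lc$ and $\beta\ge d+1$, define
\[
[a,b]_\beta:=\iint\frac{|\hat a(x)|\,|\hat b(y)|}{(1+|x-y|)^\beta}\,dx\,dy,\qquad[a,b]:=[a,b]_{d+1}.
\]
This quantity is symmetric and is a seminorm in each argument. It is unchanged if one argument is translated, or if both are multiplied by the same $e_t$. By Young's inequality and Plancherel's theorem, $[a,b]_\beta\le[a,b]\le C\|a\|_2\|b\|_2$.

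\begin{lemma}\label{lem:bracket}
Let $a,b\in\Lc$.
\begin{enumerate}
\item[(a)] $\|H_{f,g}[a,b]\|_1\le C_{f,g,\beta}[a,b]_\beta$ for $f,g\in\D$ and $\beta\ge d+1$, where the constant does not depend on $a,b$.
\item[(b)] If $a_\gl\wto0$, then $[a_\gl,b]\to0$.
\item[(c)] Let $\alpha$ be bounded with $\|\alpha\|_{L_2(\T)}=1$, and let $\gep>0$. For all large $\gl$, the inequality $[\alpha_\gl a,\alpha_\gl b]_\beta<[a,b]_\beta+\gep$ holds for all $\beta\ge d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $|\wh{\bar fa}|\le|\hat{\bar f}|*|\hat a|$, the same bound for $\bar gb$, and
\[
\int|\hat{\bar f}(z-x)|\,|\hat{\bar g}(z-y)|\,dz\le C_{f,g,\beta}(1+|x-y|)^{-\beta}.
\]

(b) We have $[a_\gl,b]=\int|\wh{a_\gl}|\,w$, where $w:=|\hat b|*(1+|\cdot|)^{-d-1}\in L_2$. The functions $\wh{a_\gl}$ are bounded in $L_2$ and in $L_\infty$, and they tend to $0$ pointwise. Use dominated convergence on a large ball and the Cauchy--Schwarz inequality outside it.

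(c) Let $\tau(t)=\sum_{|m|\le n}c_me^{imt}$ be a partial sum of the Fourier series of $\alpha$. By \eqref{osc}, the numbers $[\alpha_\gl a,\alpha_\gl b]_\beta$ and $[\tau_\gl a,\tau_\gl b]_\beta$ differ by at most $C_{a,b}\|\alpha-\tau\|_{L_2(\T)}$, uniformly in $\gl$ and $\beta$. Fix $n$ so that this is less than $\gep/2$. Then
\[
[\tau_\gl a,\tau_\gl b]_\beta\le\sum_m|c_m|^2[a,b]_\beta+\sum_{m\ne m'}|c_mc_{m'}|\,[e^{i\gl(m-m')\xi_1}a,b].
\]
Here $\sum_m|c_m|^2\le1$, and the last sum tends to $0$ by (b).
\end{proof}

For $a,b\in\Lc$, let $\Pi(a,b)$ be the family of pointwise products $\Pi^k(a,b):=\bar a\,b(\cdot+2\pi k)$, $k\in\dZ$. Only finitely many of them are nonzero. We need a way to measure such families.

Fix $\theta\in\D$ supported in $[-1,1]^d$ whose shifts $\theta_\nu:=\theta(\cdot-\nu)$, $\nu\in\dZ$, add up to $1$. Fix a real $\chi\in\D$ supported in $[-3,3]^d$ and equal to $1$ on $[-2,2]^d$, and put $\chi_\nu:=\chi(\cdot-\nu)$. Since $5<2\pi$, every $v\in\Lc$ supported in $\nu+[-2,2]^d$ satisfies
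\begin{equation}\label{single}
\Pi^{k'}\big(\chi_\nu,v(\cdot-2\pi k)\big)=\delta_{k,k'}\,v,\qquad k,k'\in\dZ.
\end{equation}
For a family $R=\{R^k\}_{k\in\dZ}$ in $\Lc$ with finitely many nonzero members, define the seminorm
\[
\|R\|_*:=\sum_{k,\nu\in\dZ}[\chi_\nu,\theta_\nu R^k].
\]
It has the following properties.
\begin{enumerate}
\item[(P1)] $R$ is a finite sum $\sum_i\Pi(c_i,d_i)$ with $c_i,d_i\in\Lc$ and $\sum_i[c_i,d_i]=\|R\|_*$. This follows from \eqref{single} with $v=\theta_\nu R^k$.
\item[(P2)] If $R_\gl^k\wto0$ for every $k$, and $R_\gl^k=0$ for $k$ outside a fixed finite set, then $\|R_\gl\|_*\to0$. This follows from Lemma~\ref{lem:bracket}(b).
\item[(P3)] $|\int R^kf|\le C_f\|R\|_*$ for $f\in\D$. Indeed, if $g\in\D$ equals $1$ on $\supp f$, then $\int\theta_\nu R^kf=(2\pi)^{-d}\int H_{f,g}[\chi_\nu,\theta_\nu R^k]$, and Lemma~\ref{lem:bracket}(a) applies.
\end{enumerate}

Now fix $p,q$ as in Theorem~\ref{thm:flex}, and put $\kappa:=1/p+1/q-1>0$. A \emph{state} is a triple $S=(\vp,\tvp,E)$, where $\vp,\tvp\in\Lc$ and $E$ is a measurable $2\pi\dZ$-periodic set outside which all $\Pi^k(\vp,\tvp)$ vanish. We write
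\[
\Pi(S):=\Pi(\vp,\tvp),\qquad\omega(S):=\|\vp\one_E\|_p+\|\tvp\one_E\|_q.
\]
The construction alternates between two operations on states. The first one approximately adds a given family $\Pi(a,b)$ to the products, by a perturbation that is small in $L_p\times L_q$.

\begin{lemma}\label{lem:add}
Let $S=(\vp,\tvp,E)$ be a state, $a,b\in\Lc$ and $\gep>0$. There is a state $S'=(\vp+a',\tvp+b',E')$, where $a'$ vanishes wherever $a$ does and $b'$ vanishes wherever $b$ does, such that
\begin{gather*}
\|a'\|_p+\|b'\|_q<\gep,\qquad\omega(S')<\omega(S)+\gep,\qquad\|\Pi(S')-\Pi(S)-\Pi(a,b)\|_*<\gep,\\
[a',\tvp]+[\vp,b']<\gep,\qquad[a',b']_\beta<[a,b]_\beta+\gep\quad\text{for all }\beta\ge d+1.
\end{gather*}
\end{lemma}

\begin{proof}
For $0<\delta<1$, let $\alpha(t):=\delta^{-1/2}\operatorname{sgn}t$ for $|t|\le\pi\delta$ and $\alpha(t):=0$ for $\pi\delta<|t|\le\pi$, extended periodically. Then $\int_\T\alpha=0$ and $\int_\T\alpha^2=1$. With $c:=\delta^{(1/q-1/p)/2}$, put
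\[
a':=c\,\alpha_\gl a,\qquad b':=c^{-1}\alpha_\gl b,\qquad E':=E\cup\{\alpha_\gl\ne0\}.
\]
Since $\alpha_\gl$ is periodic, $S'$ is a state. By \eqref{osc}, with $C$ independent of $\delta$ and $\gl$,
\[
\|a'\|_p+\|b'\|_q\le C\delta^{\kappa/2},\qquad\omega(S')\le\omega(S)+C(\delta^{\kappa/2}+\delta^{1/p}+\delta^{1/q}).
\]
Fix $\delta$ so that the first two assertions hold for all $\gl$. As $\gl\to\infty$, we have $a'\wto0$, $b'\wto0$, and
\[
\Pi^k(S')-\Pi^k(S)-\Pi^k(a,b)=\Pi^k(a',\tvp)+\Pi^k(\vp,b')+(\alpha_\gl^2-1)\Pi^k(a,b)\wto0.
\]
The other assertions therefore hold for large $\gl$, by (P2) and Lemma~\ref{lem:bracket}(b),(c).
\end{proof}

The second operation reduces the overlap $\omega(S)$. It modifies one function at a time, and for this reason it hardly affects the products in the seminorm $\|\cdot\|_*$.

\begin{lemma}\label{lem:separate}
There is a constant $C_0$, depending only on $p$ and $q$, with the following property. For every state $S=(\vp,\tvp,E)$ and every $\gep>0$, there is a state $S'=(\vp',\tvp',E')$ such that
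\begin{gather*}
\|\vp'-\vp\|_p+\|\tvp'-\tvp\|_q\le C_0\,\omega(S),\qquad\omega(S')<\tfrac12\omega(S)+\gep,\\
\|\Pi(S')-\Pi(S)\|_*<\gep,\qquad[\vp'-\vp,\tvp]+[\vp',\tvp'-\tvp]<\gep.
\end{gather*}
\end{lemma}

\begin{proof}
Choose $0<\eta<1$ with $\eta^{\kappa/p},\eta^{\kappa/q}\le1/2$, and put $\sigma:=\eta^{1/p}$, $\tau:=\eta^{1/q}$. For $\gl,\mu\in\N$, let $E_1:=E\cap T(\sigma,\gl)$, $E':=E_1\cap T(\tau,\mu)$, and
\[
\vp':=(1-\one_E+\sigma^{-1}\one_{E_1})\vp,\qquad\tvp':=(1-\one_{E_1}+\tau^{-1}\one_{E'})\tvp.
\]
The first assertion holds with $C_0=1/\eta$. The two multipliers are periodic, and so
\[
\Pi^k(\vp',\tvp)=\sigma^{-1}\one_{T(\sigma,\gl)}\Pi^k(\vp,\tvp),\qquad
\Pi^k(\vp',\tvp')=\tau^{-1}\one_{T(\tau,\mu)}\Pi^k(\vp',\tvp).
\]
In particular, $S'$ is a state. As $\gl\to\infty$, we have $\vp'-\vp\wto0$ and $\Pi^k(\vp',\tvp)\wto\Pi^k(\vp,\tvp)$. For fixed $\gl$ and $\mu\to\infty$, we have $\tvp'-\tvp\wto0$ and $\Pi^k(\vp',\tvp')\wto\Pi^k(\vp',\tvp)$. Moreover, by \eqref{osc} and $\sigma\tau=\eta^{1+\kappa}$,
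\[
\lim_{\gl\to\infty}\lim_{\mu\to\infty}\omega(S')
=\frac{(\sigma\tau)^{1/p}}{\sigma}\|\vp\one_E\|_p+\frac{(\sigma\tau)^{1/q}}{\tau}\|\tvp\one_E\|_q
=\eta^{\kappa/p}\|\vp\one_E\|_p+\eta^{\kappa/q}\|\tvp\one_E\|_q,
\]
which is at most $\omega(S)/2$. By (P2) and Lemma~\ref{lem:bracket}(b), it suffices to take first $\gl$ and then $\mu$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
\emph{Step 1: decomposition of the data.} Let $\rho\in\D$ be supported in $[-1,1]^d$ with $\int\rho=1$. Put $\rho_m:=2^{md}\rho(2^m\cdot)$ for $m\ge0$, $\rho_{-1}:=0$, and
\[
v_{k,\nu,m}:=(\theta_\nu u^k)*(\rho_m-\rho_{m-1}),\qquad k,\nu\in\dZ,\ m\ge0.
\]
These test functions are supported in $\nu+[-2,2]^d$. The function $\wh{\theta_\nu u^k}$ has polynomial growth, and $\sum_m|\wh{\rho_m}(y)-\wh{\rho_{m-1}}(y)|\le C(1+|y|)$ because $\hat\rho$ is Lipschitz. Hence, for each $(k,\nu)$, we have $\sum_m[\chi_\nu,v_{k,\nu,m}]_\beta<\infty$ for all large $\beta$.

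Arrange the pairs $(\chi_\nu,v_{k,\nu,m}(\cdot-2\pi k))$ in a sequence $(a_n,b_n)$, $n\ge1$, so that $m$ increases for each fixed $(k,\nu)$. By \eqref{single},
\begin{equation}\label{data1}
\sum_{n=1}^\infty\Pi^k(a_n,b_n)=u^k\quad\text{in }\D',\qquad k\in\dZ.
\end{equation}
For $f,g\in\D$, let $\mathcal N_{f,g}$ be the set of $n$ such that neither $fa_n$ nor $gb_n$ is the zero function. Only finitely many $(k,\nu)$ occur for such $n$. So there is $\beta=\beta(f,g)\ge d+1$ with
\begin{equation}\label{data2}
\sum_{n\in\mathcal N_{f,g}}[a_n,b_n]_\beta<\infty.
\end{equation}

\emph{Step 2: the iteration.} Starting from $S_0:=(0,0,\emptyset)$, we construct states $S_n=(\vp_n,\tvp_n,E_n)$ and keep track of the errors
\[
R_n:=\sum_{i=1}^n\Pi(a_i,b_i)-\Pi(S_n).
\]
Given $S_{n-1}$, write $R_{n-1}=\sum_{i=1}^t\Pi(c_i,d_i)$ as in (P1), and put $\gep:=2^{-n}/(t+2)$. With this $\gep$, apply Lemma~\ref{lem:add} successively with the pairs $(c_1,d_1),\dots,(c_t,d_t),(a_n,b_n)$, and then apply Lemma~\ref{lem:separate} once. Call the resulting state $S_n$. Adding the estimates of the $t+2$ operations, we obtain
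\begin{gather}
\|R_n\|_*\le2^{-n},\qquad\omega(S_n)\le\tfrac12\omega(S_{n-1})+2^{-n},\label{iter1}\\
\|\vp_n-\vp_{n-1}\|_p+\|\tvp_n-\tvp_{n-1}\|_q\le2^{-n}+C_0\big(\omega(S_{n-1})+2^{-n}\big).\label{iter2}
\end{gather}

Fix $f,g\in\D$, take $\beta$ as in \eqref{data2}, and write $H=H_{f,g}$. An application of Lemma~\ref{lem:add} changes $H[\vp,\tvp]$ by $H[a',\tvp]+H[\vp,b']+H[a',b']$. The last term is zero if $fa=0$ or $gb=0$. An application of Lemma~\ref{lem:separate} changes it by $H[\vp'-\vp,\tvp]+H[\vp',\tvp'-\tvp]$. Therefore Lemma~\ref{lem:bracket}(a) gives
\begin{equation}\label{iter3}
\|H[\vp_n,\tvp_n]-H[\vp_{n-1},\tvp_{n-1}]\|_1
\le C_{f,g,\beta}\Big(2^{1-n}+\|R_{n-1}\|_*+\one_{\mathcal N_{f,g}}(n)\,[a_n,b_n]_\beta\Big).
\end{equation}

\emph{Step 3: passage to the limit.} By \eqref{iter1}, $\sum_n\omega(S_n)<\infty$. By \eqref{iter2}, $\vp_n$ converges to some $\vp$ in $L_p$, and $\tvp_n$ converges to some $\tvp$ in $L_q$. Since $\omega(S_n)\to0$, also $\vp_n(1-\one_{E_n})\to\vp$ in $L_p$. The product of $\ol{\vp_n}(1-\one_{E_n})$ with $\tvp_n(\cdot+2\pi k)$ is zero. Passing to a subsequence that converges almost everywhere, we conclude that all the pointwise products $\ol\vp\,\tvp(\cdot+2\pi k)$ vanish almost everywhere.

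The functions $H_{f,g}[\vp_n,\tvp_n]$ converge to $H_{f,g}[\vp,\tvp]$ pointwise. The right-hand side of \eqref{iter3} is summable by \eqref{data2} and \eqref{iter1}, so they also converge in $L_1(\dR)$. Thus $(\vp,\tvp)$ is compatible, and \eqref{shift} shows that $\Pi^k(S_n)\to\ol\vp\bullet\tvp(\cdot+2\pi k)$ in $\D'$. On the other hand, $\Pi^k(S_n)\to u^k$ by \eqref{data1}, \eqref{iter1} and (P3). This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Since $\dm$ is expansive, for each $h\in\D$ and all large $j$ only the term $k=0$ survives in \eqref{limit}. So \eqref{limit} is equivalent to \eqref{toone}. The three ``if'' parts now follow from Theorem~\ref{thm:main}, Lemma~\ref{lem:product}(c), and the compatibility of functions in $\loc2$.

For the converses, let $V:=(-\pi,\pi)^d$, and choose a ball $W$ centered at $0$ with $W\cup\db W\subseteq V$. The bounded generators
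\begin{equation}\label{base}
\vp=\tvp=\one_W,\qquad\psi=\one_V,\qquad\tilde\psi=\one_{\db W}-\one_W
\end{equation}
satisfy the pointwise criterion and give a dual pair.

Let $1/p+1/q>1$. For (a), replace $(\psi,\tilde\psi)$ in \eqref{base} by a pair from Theorem~\ref{thm:flex} with the same Fourier products. We still have a dual pair, but \eqref{twoscale} fails for the pointwise products at $k=0$. For (b), append to the wavelets in \eqref{base} a pair from Theorem~\ref{thm:flex} with $u^0=1$. The pointwise criterion and (i) still hold, but (ii) fails.

For (c), we may assume by symmetry that $p<2$. Choose $1/2<\gamma<1/p$, and let
\[
\eta(\xi):=\sum_{n\ge1}n^{\gamma-1}\cos n\xi_1,\qquad\tilde\eta(\xi):=\sum_{n\ge1}n^{-\gamma}e^{in\log n}e^{in\xi_1}.
\]
The first series is the Fourier series of a function that is $O(|\xi_1|^{-\gamma})$ for $|\xi_1|\le\pi$. The second is a Hardy--Littlewood series and converges uniformly. For both facts see \cite[Chapter~V, Sections~1, 2 and~4]{Zyg}. Hence $\eta\in\loc p$ and $\tilde\eta\in L_\infty$. Take a real $f\in\D$ with $\sum_kf(\cdot+2\pi k)=1$. Then $|H_{f,f}[\eta,\tilde\eta](n,0,\dots,0)|=(2\pi)^{2d}/(2n)$ for $n\ge1$, so $(\eta,\tilde\eta)$ is not compatible by Lemma~\ref{lem:poisson}. Append the pairs $(\eta,\tilde\eta)$ and $(\eta,-\tilde\eta)$ to the wavelets in \eqref{base}. This preserves the pointwise criterion and destroys (i).
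\end{proof}

\section{Nonhomogeneous Wavelet Systems with Nonexpansive Dilations}

We turn to Theorem~\ref{thm:matrix}. For generators in $\loc2$ the products cannot be prescribed exactly. We shall see that their behavior under high powers of the dilation can be prescribed nevertheless. The first lemma is a form of the well-known wandering property of linear maps; compare \cite{LSST}.

\begin{lemma}\label{lem:escape}
Suppose that $\dm$ is not similar to an orthogonal matrix. Then there is a proper subspace $Z$ of $\dR$ such that, for every compact set $K\subseteq\dR\setminus Z$, we have $\one_K(\dn^j\cdot)\to0$ in $\loc1$ as $|j|\to\infty$.
\end{lemma}

\begin{proof}
Either $\dn$ has an eigenvalue $\mu$ with $|\mu|\ne1$, or it has a nontrivial Jordan block with $|\mu|=1$. In both cases, take a nonzero complex-valued linear form $l$ with $l(\dn\xi)=\mu l(\xi)$, and put $Z:=\{\xi\in\dR:l(\xi)=0\}$. In the second case, choose $l$ so that $l'(\dn\xi)=\mu l'(\xi)+l(\xi)$ for another linear form $l'$.

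Let $\xi\notin Z$. In the first case $|l(\dn^j\xi)|=|\mu|^j|l(\xi)|$, while $|l|$ is bounded above and away from zero on $K$. In the second case $l'(\dn^j\xi)=\mu^jl'(\xi)+j\mu^{j-1}l(\xi)$ tends to infinity. So $\dn^j\xi\notin K$ for large $|j|$, and dominated convergence applies.
\end{proof}

Call a family $\{u^k\}_{k\in\dZ}$ in $\loc1$ \emph{thin} if for each $\xi\in\dR$ there is at most one pair $(m,k)\in\dZ\times\dZ$ with $u^k(\xi+2\pi m)\ne0$.

\begin{lemma}\label{lem:thin}
For every thin family there are $\vp,\tvp\in\loc2$ such that $\ol\vp\,\tvp(\cdot+2\pi k)=u^k$ for all $k\in\dZ$.
\end{lemma}

\begin{proof}
On $V:=[0,2\pi)^d$, put $z_{m,n}:=u^{n-m}(\cdot+2\pi m)$ for $m,n\in\dZ$. These functions are integrable, and at each point at most one of them is nonzero. Write $z_{m,n}=\ol{x_{m,n}}\,y_{m,n}$, where $x_{m,n},y_{m,n}\in L_2(V)$ vanish wherever $z_{m,n}$ does. By moving a constant from one factor to the other, we can arrange that $\|x_{m,n}\|_2\le2^{-|n|}$ if $|n|>|m|$, and $\|y_{m,n}\|_2\le2^{-|m|}$ if $|m|>|n|$. For $\xi\in V$, define
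\[
\vp(\xi+2\pi m):=\sum_{n}x_{m,n}(\xi),\qquad\tvp(\xi+2\pi n):=\sum_{m}y_{m,n}(\xi).
\]
Then $\vp,\tvp\in\loc2$ and $\ol{\vp(\xi+2\pi m)}\,\tvp(\xi+2\pi n)=z_{m,n}(\xi)$.
\end{proof}

If $m\in\dZ\setminus\Lambda$, then \eqref{twoscale} with $k=\db m$ reads $I^m_\Phi=0$. Thus
\begin{equation}\label{vanish}
\text{condition (ii) implies }I^k_\Phi=0\text{ for all }k\notin\Lambda.
\end{equation}
The next result shows that, asymptotically, (ii) imposes no other restriction on $\Phi$ and $\tilde\Phi$.

\begin{prop}\label{prop:thin}
Suppose that $\dm$ is not similar to an orthogonal matrix, and let $v^k\in\loc1$, $k\in\Lambda$, be arbitrary. There are generators in $\loc2$, with $r=s=1$, that satisfy \eqref{twoscale} and
\begin{equation}\label{asymp}
\lim_{j\to+\infty}\sum_{k\in\Lambda}\Big|\int(I^k_\Phi-v^k)(\dn^j\xi)f(\xi)\,d\xi\Big|=0,\qquad f\in\D.
\end{equation}
\end{prop}

\begin{proof}
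Congruences in this proof are modulo $2\pi\dZ$. Let $Z$ be as in Lemma~\ref{lem:escape}. Since $\db\ne\id$, the open set
\[
\Omega:=\{\xi\in\dR\setminus Z:(\db-\id)\xi\notin2\pi\dZ\}
\]
has full measure. It is covered by countably many closed balls $K\subseteq\Omega$ of radius at most $1$, each so small that the points $\db^i\xi$, indexed by $(\xi,i)\in K\times\{0,1\}$, are pairwise incongruent. Cut each $v^k$ into disjoint pieces according to this cover and to the size of $|v^k|$. This gives a sequence of triples $(k_n,v_n,K_n)$, $n\ge1$, where $k_n\in\Lambda$, $K_n$ is one of the balls, $v_n$ is bounded and vanishes outside $K_n$, and
\[
v^k=\sum_{n:\,k_n=k}v_n,\qquad|v^k|=\sum_{n:\,k_n=k}|v_n|\qquad\text{almost everywhere}.
\]

Let $\mathcal F_n$ be the set of $f\in\D$ supported in $[-n,n]^d$ with $\|f\|_{C^1}\le n$. For $w\in\Lc$, put
\[
\|w\|_{(n)}:=\sup_{j\ge0}\,\sup_{f\in\mathcal F_n}\Big|\int w(\dn^j\xi)f(\xi)\,d\xi\Big|.
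\]
We claim that
\begin{equation}\label{claim}
\text{if $w_i\wto0$ and all $w_i$ vanish outside $K_n$, then $\|w_i\|_{(n)}\to0$.}
\end{equation}
Indeed, for large $j$ the integrals are small, uniformly in $i$ and $f$, by Lemma~\ref{lem:escape}. For each of the finitely many remaining $j$, weak convergence is uniform on $\mathcal F_n$, which is precompact in $L_2$. In particular, for a fixed bounded $w$ vanishing outside $K_n$, we have $\|w\one_A\|_{(n)}\to0$ as the measure $|A|$ tends to $0$.

We now concentrate each $v_n$ on a small set. For parameters $0<\delta_n<1$ and $\gl_n\in\N$, let
\begin{gather*}
A_n:=K_n\cap T(\delta_n,\gl_n),\qquad w_n:=\delta_n^{-1}\one_{A_n}v_n,\\
A_n^*:=\{\xi\in\dR:\xi\text{ or }\db\xi\text{ is congruent to a point of }A_n\cup\db A_n\}.
\end{gather*}
By \eqref{osc} and the boundedness of the balls, $|K_m\cap A_n^*|\le c_{m,n}\delta_n$, where $c_{m,n}$ does not depend on $\delta_n$ or $\gl_n$. The parameters are chosen inductively, together with numbers $\gep_n>0$, in the following order.
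\begin{enumerate}
\item[1.] Choose $\delta_n$ so that $c_{m,n}\delta_n\le2^{-n}\gep_m$ for all $m<n$.
\item[2.] Choose $\gl_n$ so that $\|w_n-v_n\|_{(n)}\le2^{-n}$ and $\|w_n\|_1\le2\|v_n\|_1$. This is possible by \eqref{osc} and \eqref{claim}.
\item[3.] Choose $\gep_n$ so that $\|w_n\one_A\|_{(n)}\le2^{-n}$ whenever $|A|\le\gep_n$.
\end{enumerate}
Put $A_n':=A_n\setminus\bigcup_{m>n}A_m^*$ and $u_n:=w_n\one_{A_n'}$. Then $|A_n\setminus A_n'|\le\gep_n$, and so
\begin{equation}\label{close}
\|u_n-v_n\|_{(n)}\le2^{1-n}.
\end{equation}
By construction, the points $\db^i\xi$, indexed by the triples $(n,\xi,i)$ with $\xi\in A_n'$ and $i\in\{0,1\}$, are pairwise incongruent.

Define $u^k:=\sum_{n:\,k_n=k}u_n$ for $k\in\Lambda$, and $u^k:=0$ for all other $k\in\dR$. These functions are locally integrable, because $\|u_n\|_1\le2\|v_n\|_1$ and the balls $K_n$ have radius at most $1$. Also define
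\[
z^k:=u^{\dn k}(\dn\cdot)-u^k,\qquad k\in\dZ.
\]
If $u^k(\zeta)\ne0$ or $z^k(\zeta)\ne0$, then $(\zeta,k)=(\db^i\xi,\db^ik_n)$ for one of the above triples. Hence both $\{u^k\}_{k\in\dZ}$ and $\{z^k\}_{k\in\dZ}$ are thin. Lemma~\ref{lem:thin} provides generators in $\loc2$ with $r=s=1$, $I^k_\Phi=u^k$ and $I^k_\Psi=z^k$. For $k\in\dZ$, \eqref{twoscale} is the definition of $z^k$. For $k\in\db\dZ\setminus\dZ$, we have $\dn k\notin\Lambda$, and both sides of \eqref{twoscale} vanish.

Finally, the sum in \eqref{asymp} is at most
\[
\sum_{n=1}^\infty\Big|\int(u_n-v_n)(\dn^j\xi)f(\xi)\,d\xi\Big|.
\]
Each term tends to $0$ as $j\to+\infty$, by Lemma~\ref{lem:escape}. For all large $n$ we have $f\in\mathcal F_n$, and then the $n$th term is at most $2^{1-n}$ for every $j\ge0$, by \eqref{close}. Dominated convergence gives \eqref{asymp}.
\end{proof}

By \eqref{vanish} and \eqref{asymp}, the generators in Proposition~\ref{prop:thin} satisfy \eqref{toone} if and only if $v^0(\dn^j\cdot)\to1$ in $\D'$. They satisfy (iii) if and only if
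\begin{equation}\label{vlimit}
\lim_{j\to+\infty}\sum_{k\in\Lambda}h(\db^jk)\,v^k(\dn^j\cdot)=h(0)\quad\text{in }\D',\qquad h\in\D.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
(a) Let $\varrho_j\to\infty$ and assume (i) and (ii). By \eqref{vanish}, for each $h$ and all large $j$ the sum in \eqref{limit} equals $h(0)I^0_\Phi(\dn^j\cdot)$. So \eqref{toone} implies (iii), and Theorem~\ref{thm:main} gives a dual pair.

Conversely, suppose that $\varrho_j\not\to\infty$, and take $v^k=1$ for all $k\in\Lambda$. Let $h\in\D$ be nonnegative and equal to $1$ on a large ball centered at $0$. Then $\sum_{k\in\Lambda}h(\db^jk)\ge2$ for infinitely many $j$, so \eqref{vlimit} fails. If $\dm$ is not similar to an orthogonal matrix, Proposition~\ref{prop:thin} gives generators in $\loc2$ that satisfy Han's criterion but not (iii). For the remaining matrices, use Theorem~\ref{thm:flex} to obtain $I^k_\Phi=\one_\Lambda(k)$ and $I^k_\Psi=\one_\Lambda(\dn k)-\one_\Lambda(k)$ for $k\in\dZ$. Again Han's criterion holds and (iii) fails.

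(b) Let $\liminf\varrho_j>0$. For a dual pair, use \eqref{vanish} and apply (iii) to a function $h$ with $h(0)=1$ and with sufficiently small support around $0$. This gives \eqref{toone}.

Conversely, suppose that $\liminf\varrho_j=0$. Then there are $j_n\to+\infty$ and $k_n\in\Lambda\setminus\{0\}$ such that $\gamma_n:=\db^{j_n}k_n\to0$. In particular, $\dm$ is not similar to an orthogonal matrix. Choose a nonzero $w\in\D$ with $w\ge0$ and $\supp w\cap Z=\emptyset$, and put
\[
t_R(m):=\int_{|\xi|\le R}w(\dn^m\xi)\,d\xi,\qquad m\in\Z,\ R>0.
\]
By Lemma~\ref{lem:escape}, $t_R(m)\to0$ as $|m|\to\infty$. Hence, for fixed $R$, both $t_R(-j_n)$ and $\sup_m\min(1,|\db^m\gamma_n|)\,t_R(m)$ tend to $0$ as $n\to\infty$. After passing to a subsequence, we may assume that
\begin{equation}\label{subseq}
t_n(-j_n)\le2^{-n},\qquad\sup_{m\in\Z}\min(1,|\db^m\gamma_n|)\,t_n(m)\le2^{-n}.
\end{equation}
Define
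\[
v^0:=1-\sum_{n=1}^\infty w(\dn^{-j_n}\cdot),\qquad v^k:=\sum_{n:\,k_n=k}w(\dn^{-j_n}\cdot),\quad k\in\Lambda\setminus\{0\}.
\]
These functions lie in $\loc1$ by the first inequality in \eqref{subseq}. For $h\in\D$,
\[
\sum_{k\in\Lambda}h(\db^jk)\,v^k(\dn^j\cdot)-h(0)=\sum_{n=1}^\infty\big(h(\db^{j-j_n}\gamma_n)-h(0)\big)\,w(\dn^{j-j_n}\cdot).
\]
Consider the $L_1$ norm of the $n$th term on the ball $\{|\xi|\le R\}$. It tends to $0$ as $j\to+\infty$. For $n\ge R$ it is at most $C_h2^{-n}$ for all $j$, by the second inequality in \eqref{subseq}. Therefore \eqref{vlimit} holds, and Proposition~\ref{prop:thin} yields a dual pair. But $v^0(\dn^{j_n}\cdot)\le1-w$ for all $n$, so this pair violates \eqref{toone}.

(c) If $\dm$ is not similar to an orthogonal matrix, apply Proposition~\ref{prop:thin} with $v^0=1$ and $v^k=0$ for $k\ne0$. Then \eqref{vlimit} holds and we obtain a dual pair.

Now let $\dm$ be similar to an orthogonal matrix, and suppose that a dual pair with generators in $\loc2$ exists. There are $j_n\to+\infty$ with $\db^{j_n}\to\id$. By \eqref{reduced}, \eqref{scaling} and the continuity of $P_0$,
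\[
\la f,g\ra=\lim_{n\to\infty}P_{j_n}(f,g)=\lim_{n\to\infty}P_0(f_{\db^{j_n};0,0},g_{\db^{j_n};0,0})=P_0(f,g).
\]
By Lemma~\ref{lem:ub}(b), $\cK_0=\cK$, that is, $I^k_\Phi=\delta_{k,0}$. Thus, for almost every $\xi$,
\[
\sum_{\ell=1}^r\ol{\vp^\ell(\xi+2\pi m)}\,\tvp^\ell(\xi+2\pi n)=\delta_{m,n},\qquad m,n\in\dZ.
\]
The matrix on the left has rank at most $r$, which is a contradiction.
\end{proof}

We now verify the description of integer matrices given in Section~1. The argument is the familiar one behind the exactness criterion for toral endomorphisms \cite{Krz}. Here $\Lambda=\dZ$ and $\varrho_j\ge1$, so Han's criterion is always necessary. The lattices $\db^j\dZ$ decrease, so $\varrho_j\to\infty$ if and only if $G:=\bigcap_{j\ge0}\db^j\dZ$ is trivial.

If $G\ne\{0\}$, then $\db G=G$, and the eigenvalues of $\db$ on the span of $G$ are algebraic units. Conversely, suppose that an eigenvalue is a unit, with minimal polynomial $\pi_0$, so that $\pi_0(0)=\pm1$. Then $G':=\dZ\cap\ker\pi_0(\db)$ is nontrivial and $\db G'=G'$. Hence $G'\subseteq G$.

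For example, the integer matrix $\left(\begin{smallmatrix}0&2\\1&3\end{smallmatrix}\right)$ has an eigenvalue inside the unit disk. Its characteristic polynomial $x^2-3x-2$ is irreducible, with constant term $-2$. So Han's criterion characterizes its dual pairs, for all distributional generators.

\section{Nonhomogeneous Dual Wavelet Frames in $L_2(\dR)$}

The counterexamples in Theorem~\ref{thm:matrix} are necessarily unstable. We finish by showing that, for Bessel systems, no condition on the matrix is needed. Two such systems are called \emph{dual frames} in $L_2(\dR)$ if \eqref{dwf} holds for all $f,g\in L_2(\dR)$. By the density of $\D$, this is the same as forming a dual pair.

\begin{theorem}\label{thm:L2}
Let $\dm$ be any invertible real matrix, and let the generators in \eqref{gen} lie in $L_2(\dR)$. Suppose that $\FWS_J(\Phi;\Psi)$ and $\FWS_J(\tilde\Phi;\tilde\Psi)$ are Bessel sequences in $L_2(\dR)$. Then they are dual frames if and only if \eqref{twoscale} holds almost everywhere and \eqref{toone} holds.
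\end{theorem}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:matrix}, it suffices to show that each of (iii) and \eqref{toone} forces $\varrho_j\to\infty$. Put $W:=\sum_{\ell=1}^r(|\vp^\ell|^2+|\tvp^\ell|^2)$. The Bessel property of the shifts at a single scale implies, as is well known (see \cite{Hanbook}), that
\begin{equation}\label{bessel}
\sum_{k\in\dZ}W(\xi+2\pi k)\le C\qquad\text{for a.e. }\xi.
\end{equation}

Suppose that $\varrho_j\not\to\infty$, and let $\Gamma_j:=2\pi\db^j\dZ$. After replacing short vectors by integer multiples and passing to a subsequence of the indices $j$, we find $\gamma_j\in\Gamma_j$ with $\gamma_j\to\gamma\ne0$. Take $f\in\D$ with $\|f\|_2=1$ whose support has diameter less than $|\gamma|/2$. Fix an integer $n_0>C$, and put $f_{j,n}:=f(\cdot-n\gamma_j)$ for $1\le n\le n_0$. For large $j$, the supports $A_{j,n}$ of these $n_0$ functions are disjoint. Let
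\[
D_{j,n}:=\sum_{k\in\dZ}\int\big|I^k_\Phi(\dn^j\xi)\,f_{j,n}(\xi)\,f_{j,n}(\xi+2\pi\db^jk)\big|\,d\xi.
\]
With $\zeta=\xi+2\pi\db^jk$, the integrand is at most
\[
\tfrac12|f_{j,n}(\xi)|^2\,W(\dn^j\zeta)\one_{A_{j,n}}(\zeta)+\tfrac12|f_{j,n}(\zeta)|^2\,W(\dn^j\xi)\one_{A_{j,n}}(\xi).
\]
The two halves contribute equally after summation and integration. Hence
\[
D_{j,n}\le\int|f_{j,n}(\xi)|^2\sum_{\zeta\in(\xi+\Gamma_j)\cap A_{j,n}}W(\dn^j\zeta)\,d\xi.
\]
The inner sum is $\Gamma_j$-periodic in $\xi$, so $f_{j,n}$ may be replaced by $f$ in this integral. By \eqref{bessel} and the disjointness of the supports, $\sum_{n=1}^{n_0}D_{j,n}\le C$.

On the other hand, $f_{j,n}\to f(\cdot-n\gamma)$ in $\D$. A convergent sequence of distributions converges uniformly on compact sets of test functions. Thus (iii), which means $\cK_j\to\cK$, implies $P_j(f_{j,n},f_{j,n})\to1$. Likewise \eqref{toone} implies $\int I^0_\Phi(\dn^j\xi)|f_{j,n}(\xi)|^2d\xi\to1$. Both quantities are bounded in modulus by $D_{j,n}$. In either case we obtain $n_0\le C$, a contradiction.
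\end{proof}

\end{document}
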